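\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\title{Stable windings without isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The windings of an isotropic planar stable process obey a functional central limit theorem, both at infinity (Bertoin and Werner) and at the origin (Kyprianou and Vakeroudis). We remove the assumption of isotropy. The theorem holds for every planar strictly stable process of index $\alpha\in(0,2)$, with no centring, however asymmetric the jumps. The variance is explicit, and it vanishes only when the process is confined to a half-plane. The absence of drift comes from an exact identity: a strictly stable path has the same mean winding as its chord. We extend the limit theorem to all L\'evy processes and random walks in the strict domain of attraction, show that a centring can then be necessary, and settle the case of stable processes that are not strictly stable.

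\medskip
\noindent{\it MSC:} Primary 60G52, 60F17; secondary 60G51, 60G18.

\noindent{\it Keywords:} Stable processes, winding numbers, anisotropy, domain of attraction, martingales.
\end{abstract}

\section{Introduction}

A planar path that avoids the origin carries a determination of its argument, called its \emph{winding number}. The asymptotic study of this quantity goes back to Spitzer \cite{Spi}, who showed that the winding number of Brownian motion at time $t$, divided by $\frac12\log t$, tends in law to a standard Cauchy variable. We refer to \cite{PY} for the theory that grew out of this result, and to \cite{Bel,Shi} for random walks with finite variance.

When the path has jumps, one fills them in with straight lines. Identify $\R^2$ with $\mathbb{C}$ and let $\Arg$ take its values in $(-\pi,\pi]$. The \emph{trace} $\Gamma_{[s,t]}$ of a c\`adl\`ag path $X$ is the union of $\{X_s\}$ and the segments $[X_{u-},X_u]$, $s<u\le t$. If the trace misses the origin, $\theta_{[s,t]}$ denotes the variation of the argument along it. At large times we write $\theta_t$ for any c\`adl\`ag process such that $\theta_t-\theta_s=\theta_{[s,t]}$ for all $t\ge s\ge T$, where $T$ is a finite random time. This makes it irrelevant how early visits of the trace to the origin, which occur for lattice walks, are counted. Set
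\[
\Theta^{0,r}=\big(r^{-1/2}\theta_{[\exp(-rt),1]},\,t\ge0\big),\qquad
\Theta^{\infty,r}=\big(r^{-1/2}\theta_{\exp(rt)},\,t\ge0\big).
\]
Whenever we speak of $\Theta^{0,r}$, the process $X$ starts from the origin and we take the right-continuous version. For $\Theta^{\infty,r}$ it starts from any fixed point. The symbol $\Rightarrow$ denotes weak convergence, in the Skorokhod topology when applied to processes, and $B$ is a standard linear Brownian motion. The following is known.

\begin{theo}[Isotropic stable windings, \cite{BW,KV}]\label{old}
For an isotropic stable process of index $\alpha\in(0,2)$, there is $c>0$ such that $\Theta^{\infty,r}\Rightarrow\sqrt c\,B$ and $\Theta^{0,r}\Rightarrow\sqrt c\,B$ as $r\to\infty$.
\end{theo}

The limit at infinity is due to Bertoin and Werner \cite{BW}, who also treat isotropic walks. Doney and Vakeroudis \cite{DV} gave another proof, together with small-time results. The functional limit at the origin is Theorem 1.2 of Kyprianou and Vakeroudis \cite{KV}. For a wider class of self-similar processes, Davydov \cite{Dav} showed that infinitely many windings occur.

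The proofs of Theorem \ref{old} use the fact that the angle, run on the Lamperti clock, is a symmetric L\'evy process. Without isotropy it is in general neither symmetric nor a L\'evy process. If the jumps favour one orientation, one might expect the winding number to grow like a multiple of $\log t$, as it does for the stable Kolmogorov process \cite{PS}. We know of no earlier limit theorem for anisotropic stable windings. Our main result shows that this linear growth never occurs.

Call a stable process of index $\alpha\in(0,2)$ \emph{planar} if its L\'evy measure
\[
\Pi(\cdot)=\int_{\mathbb{S}_1}\lambda(\dd u)\int_0^\infty\one_{(ru\in\cdot)}\,r^{-1-\alpha}\,\dd r
\]
is not carried by a line. No other condition is imposed on the finite measure $\lambda$. Throughout, $Z$ is a planar strictly stable process issued from the origin, with L\'evy measure $\Pi$ and characteristic exponent $\Psi_Z$. Let $\zeta,\zeta'$ be copies of $Z_1$, independent of each other and of $Z$. Put $\mathcal{C}(x,y)=\{sx+ty:s,t\ge0\}$ and define
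\begin{equation}\label{sigma}
\sigma^2=4\pi^2\int\Pp\big(-\zeta\text{ and }-\zeta'\text{ lie in }\mathcal{C}(Z_1,Z_1+z)\big)\,\Pi(\dd z).
\end{equation}

\begin{theo}[Strictly stable windings at $0$ and $\infty$]\label{main}
Let $X=x+Z$.
\begin{enumerate}
\item[(i)] As $r\to\infty$, we have $\Theta^{0,r}\Rightarrow\sigma B$ (for $x=0$) and $\Theta^{\infty,r}\Rightarrow\sigma B$ (for every $x$).
\item[(ii)] The constant $\sigma$ is finite. It is zero if and only if $\alpha<1$ and $\lambda$ is carried by a closed half-circle. In that case $Z$ stays in a half-plane and its windings are bounded by $\pi$.
\item[(iii)] Let $G(y)=\E[\Arg(Z_1/y)]$, $y\neq0$. For every $s>0$, the process $(\theta_{[s,t]}+G(X_t),\,t\ge s)$ is a martingale with finite second moments. If $x=0$, then $\E[\theta_{[s,t]}]=0$.
\end{enumerate}
\end{theo}

In the isotropic case $G=0$, and \eqref{sigma} reduces to $\E[|Z_1|^{-\alpha}]\int\Arg(1+z)^2\,\Pi(\dd z)$, the constant of \cite{BW}. Exact self-similarity is not needed for the Gaussian fluctuations either.

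\begin{theo}[Windings in the domain of attraction]\label{attr}
Let $X$ be a L\'evy process in $\R^2$ with $X_t/a(t)\Rightarrow Z_1$ for some positive function $a$, either as $t\to0$ (case $0$) or as $t\to\infty$ (case $\infty$). There is a deterministic function $\mu(t)=o(|\log t|)$ such that, as $r\to\infty$,
\begin{align*}
\big(\Theta^{0,r}_t-r^{-1/2}\mu(\ee^{-rt}),\,t\ge0\big)&\Rightarrow\sigma B\qquad\text{in case }0,\\
\big(\Theta^{\infty,r}_t-r^{-1/2}\mu(\ee^{rt}),\,t\ge0\big)&\Rightarrow\sigma B\qquad\text{in case }\infty.
\end{align*}
The second statement also holds for $(S_{\lfloor t\rfloor},t\ge0)$, where $S$ is any random walk with $S_n/a(n)\Rightarrow Z_1$.
\end{theo}

In case $0$ the centring is $\mu(t)=\E[\theta_{[t,1]}]$. In case $\infty$ it is the mean of a smoothed winding number; see \eqref{mu}. The next result shows that the centring can be dropped under a mild rate of attraction, but not in general. Let $\Psi$ be the characteristic exponent of $X$. For a walk issued from the origin, take $\Psi(k)=1-\E[\ee^{\ii k\cdot S_1}]$.

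\begin{theo}[The centring]\label{centring}\leavevmode
\begin{enumerate}
\item[(i)] In Theorem \ref{attr}, suppose that for some $\delta\in(0,1/2]$ and all small (respectively, large) $t$,
\begin{equation}\label{rate}
|t\Psi(k/a(t))-\Psi_Z(k)|\le C\ee^{-\delta|\log t|}(|k|^\delta+|k|^2),\qquad k\in\R^2.
\end{equation}
Then $\mu$ is bounded, and so it may be omitted.
\item[(ii)] For all $\alpha\in(0,2)$ and $\eta\in(0,1)$, there is a symmetric L\'evy process in case $0$, with $a(t)=t^{1/\alpha}$ and $Z$ isotropic, such that $\mu(t)\sim-c\,(\log(1/t))^\eta$ as $t\to0$, where $c>0$.
\end{enumerate}
\end{theo}

For example, \eqref{rate} holds for any walk with $\Psi(k)=\Psi_Z(k)+O(|k|^{\alpha+\delta'})$ as $k\to0$, for some $\delta'>0$. On the other hand, if $\eta>1/2$ in (ii), then $\Theta^{0,r}_1\to-\infty$ in probability.

Our last result, together with Theorem \ref{main}, identifies the limits of $\Theta^{0,r}$ and $\Theta^{\infty,r}$ for every planar stable process of index less than $2$.

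\begin{theo}[Windings without strict stability]\label{nonstrict}
Let $X$ be a planar stable process that is not strictly stable. If $\alpha\ne1$, write $X_t=X_0+Z_t+\beta_0t$ with $\beta_0\ne0$.
\begin{enumerate}
\item[(i)] If $\alpha>1$, then $\Theta^{0,r}\Rightarrow\sigma B$, and $\theta_t$ converges almost surely as $t\to\infty$.
\item[(ii)] If $\alpha<1$, then $\Theta^{\infty,r}\Rightarrow\sigma B$, and $\theta_{[t,1]}$ converges almost surely as $t\to0$ when $X_0=0$.
\item[(iii)] If $\alpha=1$, then $\Theta^{0,r}\Rightarrow0$ and $\Theta^{\infty,r}\Rightarrow0$.
\end{enumerate}
\end{theo}

The proofs have two main ingredients. The first is the identity $\E_x[\theta_{[0,t]}]=\E[\Arg(1+Z_t/x)]$, used in the form of Lemma \ref{chord}, which produces the martingale and the variance. The second is that the winding over $[\ee^j,\ee^{j+1}]$ depends very little on the increments made before time $\ee^{j-m}$. Working on the logarithmic time scale, where the stable process becomes stationary, is an idea of \cite{BW}. Approximation by $m$-dependent sequences is a classical method; see \cite{Bil,Wu}.

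Section \ref{s2} collects estimates that hold uniformly across scales. Section \ref{s3} computes the mean winding and proves parts (ii) and (iii) of Theorem \ref{main}. Section \ref{s4} proves Theorem \ref{attr} and completes the proof of Theorem \ref{main}. Theorems \ref{centring} and \ref{nonstrict} are proved in Section \ref{s5}.

\section{Stable processes and their domains of attraction}\label{s2}

We refer to \cite{Sato} for background on L\'evy processes. Let $X$ have triplet $(b,Q,\nu)$, so that $\E_x[\ee^{\ii k\cdot X_t}]=\ee^{\ii k\cdot x-t\Psi(k)}$ with
\[
\Psi(k)=-\ii b\cdot k+\tfrac12k\cdot Qk+\int\big(1-\ee^{\ii k\cdot z}+\ii k\cdot z\one_{(|z|\le1)}\big)\nu(\dd z).
\]
For $R>0$, put $b(R)=b+\int z(\one_{(|z|\le R)}-\one_{(|z|\le1)})\nu(\dd z)$ and
\[
h(R)=\frac{|b(R)|}{R}+\frac{\tr Q}{R^2}+\int\Big(\frac{|z|^2}{R^2}\wedge1\Big)\nu(\dd z).
\]
Directly from the definition, $h(R')\le2h(R)$ for $R'\ge R$, and $h(R/2)\le Ch(R)$. Removing the jumps larger than $R$ and applying Doob's inequality gives Pruitt's bound \cite{Pru},
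\begin{equation}\label{pruitt}
\Pp\big(\sup\nolimits_{s\le t}|X_s-X_0|>R\big)\le Cth(R).
\end{equation}

For the rest of this section, $X$ is as in Theorem \ref{attr}. For integer $j$ set $a_j=a(\ee^j)$ and $X^j_t=X_{\ee^jt}/a_j$. The characteristics of $X^j$ carry a subscript $j$, so that $\Psi_j(k)=\ee^j\Psi(k/a_j)$ and $h_j(R)=\ee^jh(a_jR)$. Let $j\to-\infty$ in case $0$ and $j\to\infty$ in case $\infty$. Then $X^j\Rightarrow Z$ as processes, $\Psi_j\to\Psi_Z$ locally uniformly, and $h_j(1)$ stays bounded; see \cite[VII.2.9 and VII.3.6]{JS}. By convergence of types, $a_{j+1}/a_j\to\ee^{1/\alpha}$.

We use the following index set $\mathcal{J}$ and cut-offs $\eps_j$, where $j_0\geq 0$ is a large fixed integer:
\[
\text{case }0:\ \ \mathcal{J}=\{j<0\},\ \ \eps_j=0;\qquad\quad
\text{case }\infty:\ \ \mathcal{J}=\{j\ge j_0\},\ \ \eps_j=a_{j_0}/a_j.
\]
We may assume that $a_j$ increases on $\mathcal{J}$. For any $0<\gamma<\alpha<\beta<2$,
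\begin{equation}\label{potter}
c\ee^{-l/\gamma}\le a_{j-l}/a_j\le C\ee^{-l/\beta},\qquad l\ge0,\quad j,\,j-l\in\mathcal{J}.
\end{equation}
In particular $\eps_j\le C\ee^{-|j|/2}$. In the three lemmas below, $X^j$ may be started from any point, and the constants depend neither on that point nor on $j\in\mathcal{J}$. The lemmas apply in particular to $Z$, with $\eps_j=0$.

\begin{lem}\label{basic}
Fix $0<\gamma<\alpha<\beta<2$. For all $\rho>0$ with $\rho\ge\eps_j$, we have $h_j(\rho)\le C(1+\rho^{-\beta})$. Moreover, for $0<t\le4$,
\[
\sup_{y\in\R^2}\Pp(|X^j_t-y|\le\rho)\le C\rho^2t^{-2/\gamma},\qquad
\sup_{y\in\R,\,|u|=1}\Pp(|u\cdot X^j_t-y|\le\rho)\le C\rho\,t^{-1/\gamma}.
\]
\end{lem}

\begin{proof}
For $\rho\ge1$, we have $h_j(\rho)\le2h_j(1)$. For $\rho<1$, take the least $l$ with $a_{j-l}/a_j\le\rho$. Then $j-l\in\mathcal{J}$ and $h_j(\rho)\le2\ee^lh_{j-l}(1)$, while $\ee^l\le C\rho^{-\beta}$ by \eqref{potter}.

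Next we claim that
\begin{equation}\label{lower}
\re\Psi_j(k)\ge c|k|^\gamma,\qquad 1\le|k|\le1/\eps_j.
\end{equation}
Take the least $l\geq0$ for which $k'=ka_{j-l}/a_j$ has $|k'|\le1$. Then $j-l\in\mathcal{J}$, the point $k'$ lies in a fixed compact annulus around the origin, and $\Psi_j(k)=\ee^l\Psi_{j-l}(k')$. Also $\ee^l\ge c|k|^\gamma$ by \eqref{potter}. Since $Z$ is planar, $\re\Psi_Z>0$ on the annulus, so $\re\Psi_n\ge c$ there for all but finitely many $n\in\mathcal{J}$. In case $\infty$, the exceptions are excluded by the choice of $j_0$. In case $0$, the argument already shows that $\re\Psi(k)\to\infty$ as $|k|\to\infty$. Since $\re\Psi(nk)\le n^2\re\Psi(k)$, it follows that $\re\Psi>0$ off the origin, which takes care of the exceptions. This proves \eqref{lower}.

Esseen's inequality \cite{Ess} states that a random vector $\xi$ in $\R^d$ satisfies
\[
\sup_y\Pp(|\xi-y|\le\rho)\le C_d\,\rho^d\int_{|k|\le1/\rho}|\E[\ee^{\ii k\cdot\xi}]|\,\dd k.
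\]
We conclude by applying it with $d=2$ and $d=1$.
\end{proof}

Write $D_\rho$ for the closed disc of radius $\rho$ centred at the origin.

\begin{lem}\label{avoid}
There is $\kappa>0$ such that, for all $\rho>0$ with $\rho\ge\eps_j$,
\[
\Pp\big(\Gamma_{[1/2,3]}(X^j)\cap D_\rho\ne\emptyset\big)\le C\rho^\kappa.
\]
\end{lem}

\begin{proof}
Assume $\rho\le1$, fix $\beta\in(\alpha\vee1,2)$, and let $T=\inf\{t\ge1/2:|X^j_t|<2\rho\}$. By \eqref{pruitt}, with probability at least $1/2$ the process stays within distance $\rho$ of $X^j_T$ for a time $c\rho^\beta\le1$ after $T$. Hence
\[
\tfrac12c\rho^\beta\,\Pp(T\le3)\le\int_{1/2}^4\Pp(|X^j_t|\le3\rho)\,\dd t\le C\rho^2.
\]
If $T>3$, the trace can meet $D_\rho$ only during a jump $z$ with $|z|\ge\rho$. The set of $y$ for which $[y,y+z]$ meets $D_\rho$ lies in a strip of width $2\rho$, and is also covered by $C|z|/\rho$ discs of radius $\rho$. By the compensation formula and Lemma \ref{basic}, the expected number of such jumps is at most
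\[
C\rho\int_{|z|\ge\rho}(|z|\wedge1)\,\nu_j(\dd z)\le C\rho\Big(\rho\,h_j(\rho)+\int_\rho^1h_j(R)\,\dd R\Big)\le C\rho^{2-\beta}.
\]
So $\kappa=2-\beta$ will do.
\end{proof}

In case $0$, it follows that $\theta_{[t,1]}$ is almost surely well defined for all $t\in(0,1]$. In case $\infty$, the Borel--Cantelli lemma shows that the trace of $X$ eventually avoids $D_{a_{j_0}}$, so $\theta_t$ is well defined. The same proof also shows that the trace of any planar stable process, strictly stable or not, misses the origin on every compact subinterval of $(0,\infty)$. Indeed, such a process has $h(R)\le C(1+R^{-\beta})$ for $\beta\in(\alpha\vee1,2)$, and $\re\Psi(k)\ge c|k|^\alpha$.

\medskip

In case $\infty$, nothing has been assumed about the small jumps, so we smooth the singularity at the origin. Fix a smooth non-decreasing function $\chi$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. With $x^\perp=\ii x$, set
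\[
A_0(x)=\frac{x^\perp}{|x|^2},\qquad A_\eps(x)=\chi(|x|/\eps)A_0(x),\qquad J_\eps(x,z)=\int_0^1A_\eps(x+sz)\cdot z\,\dd s.
\]
The last integrand has constant sign, so $|J_\eps|\le\pi$ for all $\eps\ge0$. Let $X^c$ be the Gaussian part of $X$ and $\widetilde N$ its compensated jump measure. Define
\begin{equation}\label{marcus}
\theta^\eps_{[s,t]}=\int_s^tA_\eps(X_{u-})\cdot\dd X^c_u+\int_s^t\!\!\int J_\eps(X_{u-},z)\widetilde N(\dd u,\dd z)+\int_s^tg_\eps(X_u)\,\dd u,
\end{equation}
where
\begin{equation}\label{g}
g_\eps(x)=b\cdot A_\eps(x)+\tfrac12\tr(Q\nabla A_\eps(x))+\int\big(J_\eps(x,z)-A_\eps(x)\cdot z\one_{(|z|\le1)}\big)\nu(\dd z).
\end{equation}
This is the canonical integral of Marcus \cite{Mar}, that is, the line integral of $A_\eps$ along the trace. By It\^o's formula for local branches of the argument, $\theta^\eps_{[s,t]}=\theta_{[s,t]}$ almost surely on the event that $\Gamma_{[s,t]}$ misses $D_\eps$. The definition respects scaling: $\theta^\eps_{[\ee^js,\ee^jt]}(X)=\theta^{\eps/a_j}_{[s,t]}(X^j)$. The centring in Theorem \ref{attr} is
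\begin{equation}\label{mu}
\mu(t)=\E[\theta_{[t,1]}]\ \text{ in case }0,\qquad \mu(t)=\E[\theta^{a_{j_0}}_{[1,t]}]\ \text{ in case }\infty.
\end{equation}

The martingale part of \eqref{marcus} has predictable bracket $\int q_\eps(X_u)\dd u$, where $q_\eps=A_\eps\cdot QA_\eps+\int J_\eps(\cdot,z)^2\nu(\dd z)$. Put $R=|x|\vee\eps$. Within distance $R/2$ of $x$ we have $|A_\eps|\le C/R$ and $|\nabla A_\eps|\le C/R^2$. Move the truncation in \eqref{g} from $1$ to $R/2$, which replaces $b$ by $b(R/2)$. Using Taylor's formula for $|z|\le R/2$, and $|J_\eps|\le\pi$ otherwise, we obtain
\begin{equation}\label{gq}
|g_\eps(x)|+q_\eps(x)\le Ch(|x|\vee\eps).
\end{equation}

\begin{lem}\label{moments}
For each integer $p\ge2$, the variable $\sup_{1/2\le s\le t\le3}|\theta^\eps_{[s,t]}(X^j)|$ is bounded in $L^p$, uniformly in $j\in\mathcal{J}$ and $\eps\ge\eps_j$.
\end{lem}

\begin{proof}
Choose $\gamma<\alpha<\beta$ so close to $\alpha$ that $2+\gamma(p-1)>p\beta$. This is possible because $\alpha<2$. For $\rho\ge\eps_j$, let $O_\rho$ be the time that $X^j$ spends in $D_\rho$ during $[1/2,3]$. Lemma \ref{basic} gives $\E[O_\rho]\le C\rho^2$ and
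\[
\sup_y\int_0^3\Pp_y(X^j_t\in D_\rho)\,\dd t\le\int_0^\infty(1\wedge C\rho^2t^{-2/\gamma})\,\dd t\le C\rho^\gamma.
\]
Expanding the $p$-th power over ordered times and using the Markov property, as in Kac's moment formula, we get $\E[O_\rho^p]\le C\rho^{2+\gamma(p-1)}$. By \eqref{gq} and Lemma \ref{basic},
\[
\int_{1/2}^3(|g_\eps|+q_\eps)(X^j_t)\,\dd t\le C+C\sum_{l\ge0:\,2^{-l}\ge\eps_j}2^{l\beta}O_{2^{-l}},
\]
where $g_\eps,q_\eps$ are those of $X^j$. The right-hand side is bounded in $L^p$. The martingale part $M$ of \eqref{marcus} has jumps bounded by $\pi$, so the Burkholder--Rosenthal inequality \cite{LLP} gives $\E[\sup|M|^p]\le C_p(\E[\langle M\rangle^{p/2}]+\pi^p)$. The lemma follows.
\end{proof}

\section{The mean winding}\label{s3}

We begin with a Fourier formula that holds for general L\'evy processes. Write $k=|k|\ee^{\ii\varphi}$. Let $f$ be the Fourier transform of the radial probability density $\chi'(|x|)/(2\pi|x|)$. It is a radial Schwartz function with $f(0)=1$.

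\begin{lem}\label{fourier}
Let $X$ be a L\'evy process in $\R^2$ such that
\[
N:=|b|+\tr Q+\int_{|z|\le1}|z|^2\nu(\dd z)+\int_{|z|>1}\log^2(2+|z|)\,\nu(\dd z)<\infty,
\]
and put $\Phi(k)=\int_0^1\Psi(sk)\,\dd s/s$. Then $\Phi$ is absolutely continuous on each circle centred at the origin, and
\begin{equation}\label{L1}
\int\frac{|\partial_\varphi\Phi(k)|}{(1+|k|)^3}\frac{\dd k}{|k|^2}\le CN.
\end{equation}
Moreover, for $\eps,t>0$,
\begin{equation}\label{mean}
\E_x[g_\eps(X_t)]=\frac1{2\pi}\int f(\eps k)\,\partial_\varphi\Phi(k)\,\ee^{\ii k\cdot x-t\Psi(k)}\,\frac{\dd k}{|k|^2}.
\end{equation}
\end{lem}

\begin{proof}
Differentiating under the $\nu$-integral gives
\begin{equation}\label{dPhi}
\partial_\varphi\Phi(k)=-\ii b\cdot k^\perp+\tfrac12k^\perp\cdot Qk-\ii\int k^\perp\cdot z\Big(\int_0^1\ee^{\ii sk\cdot z}\dd s-\one_{(|z|\le1)}\Big)\nu(\dd z).
\end{equation}
For $|z|\le1$, the last integrand has modulus at most $|k|^2|z|^2$. For $|z|>1$, its modulus is at most $C|k||z|/(1+|k\cdot z|)$, whose integral in $\varphi$ is at most $C\log(1+|k||z|)$. By Fubini's theorem, $\Phi$ is therefore absolutely continuous on circles, and \eqref{dPhi} holds for almost every $\varphi$. Since
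\[
\int_0^\infty\frac{\log(1+\rho|z|)}{(1+\rho)^3}\frac{\dd\rho}{\rho}\le C\log^2(2+|z|),
\]
we also get \eqref{L1}, even with the modulus placed inside the $\nu$-integral.

By Newton's theorem, $A_\eps$ is the convolution of $A_0$ with the radial probability density that gives mass $\chi(r/\eps)$ to $D_r$. Thus
\begin{equation}\label{Afourier}
A_\eps(x)=\frac1{2\pi}\int f(\eps k)\,(-\ii k^\perp)\,\ee^{\ii k\cdot x}\,\frac{\dd k}{|k|^2}.
\end{equation}
The right-hand side of \eqref{g} is linear in $A_\eps$. By \eqref{dPhi}, it sends the field $-\ii k^\perp\ee^{\ii k\cdot x}$ to $\partial_\varphi\Phi(k)\ee^{\ii k\cdot x}$. The bounds above justify the exchanges of integrals, and taking expectations gives \eqref{mean}.
\end{proof}

For the rest of this section, $X=x+Z$.

\begin{lem}[Chord identity]\label{chord}
For all $x\in\R^2$ and $0<s<t$,
\[
\E_x[\theta_{[s,t]}]=\E\Big[\Arg\frac{x+t^{1/\alpha}Z_1}{x+s^{1/\alpha}Z_1}\Big].
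\]
\end{lem}

\begin{proof}
Strict stability gives $\Phi=\Psi/\alpha$, so $\partial_\varphi\Phi\,\ee^{-u\Psi}=-(\alpha u)^{-1}\partial_\varphi\ee^{-u\Psi}$. Integrate by parts in $\varphi$ in \eqref{mean}, and compare the result with \eqref{Afourier}. This yields
\begin{equation}\label{radial}
\E_x[g_\eps(X_u)]=-\frac{1}{\alpha u}\,x\cdot\E[A_\eps(x+Z_u)].
\end{equation}
Since $y\cdot A_\eps(y)=0$ and $Z_u$ has the law of $u^{1/\alpha}Z_1$, the right-hand side equals
\[
\E\Big[A_\eps(x+u^{1/\alpha}Z_1)\cdot\frac{\dd}{\dd u}\big(u^{1/\alpha}Z_1\big)\Big].
\]
Integrating over $u\in[s,t]$, we obtain
\[
\E_x[\theta^\eps_{[s,t]}]=\E\big[J_\eps\big(x+s^{1/\alpha}Z_1,(t^{1/\alpha}-s^{1/\alpha})Z_1\big)\big].
\]
Now let $\eps\to0$. On the left, use Lemmas \ref{avoid} and \ref{moments}, together with scaling. On the right, $|J_\eps|\le\pi$, and the segment almost surely misses the origin because $Z_1$ has a density.
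\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The moments are finite by Lemma \ref{moments}, and Lemma \ref{chord} with $x=0$ gives $\E_0[\theta_{[s,t]}]=0$. Let $(\mathcal{F}_t)$ be the usual augmentation of the natural filtration, and put $w_T(y)=\E[\Arg(1+T^{1/\alpha}Z_1/y)]$ for $y\ne0$.

Apply the Markov property at time $s$ and Lemma \ref{chord} to $\theta_{[s+\delta,s+T]}$, and let $\delta\to0$. By right-continuity and Lemma \ref{moments}, $\theta_{[s,s+\delta]}\to0$ in $L^1$. Hence $\E[\theta_{[s,s+T]}\,|\,\mathcal{F}_s]=w_T(X_s)$. By additivity of the winding number, for $s<t<T$,
\[
\E[\theta_{[s,t]}\,|\,\mathcal{F}_s]=w_{T-s}(X_s)-\E[w_{T-t}(X_t)\,|\,\mathcal{F}_s].
\]
As $T\to\infty$, $w_T\to G$ pointwise and boundedly. This gives the martingale property.
\end{proof}

\begin{lem}\label{variance}
The constant \eqref{sigma} is finite, and $\sigma^2=\lim_{n\to\infty}n^{-1}\Var\theta_{[1,\ee^n]}(Z)$.
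\end{lem}

\begin{proof}
Let $M_t=\theta_{[1,t]}(Z)+G(Z_t)$. Since $Z_1$ charges no line, $G$ is continuous off the origin. So $M$ is c\`adl\`ag, and it jumps only when $Z$ does. If $[y,y']$ misses the origin and $v$ is parallel to neither $y$ nor $y'$, then
\[
\Arg(y'/y)+\Arg(v/y')-\Arg(v/y)=\pm2\pi\one_{(-v\in\mathcal{C}(y,y'))},
\]
where the sign is that of $\Arg(y'/y)$. Averaging over $v=\zeta$, we see that a jump of $Z$ from $y$ to $y'$ produces a jump of $M$ of modulus $2\pi\Pp(-\zeta\in\mathcal{C}(y,y'))$.

As $Z$ has no Gaussian part, every martingale in its filtration is purely discontinuous \cite[III.4.34]{JS}. The compensation formula and scaling now give
\[
\E[(M_{\ee^n}-M_1)^2]=\E\Big[\sum_{1<u\le\ee^n}(\Delta M_u)^2\Big]=\int_1^{\ee^n}\frac{\sigma^2}{u}\,\dd u=n\sigma^2.
\]
The left-hand side is finite, and $|G|\le\pi$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
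Suppose that $\alpha<1$ and that $\lambda$ is carried by a closed half-circle. Then $Z$ is the sum of its jumps, so its trace lies in a closed half-plane whose boundary contains the origin. Hence $|\theta_{[s,t]}|\le\pi$, and $\sigma=0$ by Lemma \ref{variance}.

In all other cases, we claim that the support $\Sigma$ of $Z_1$ is $\R^2$. This gives $\sigma>0$, because for each $z\ne0$ the cone $\mathcal{C}(Z_1,Z_1+z)$ almost surely has non-empty interior.

Let $K$ be the closed convex cone generated by the support of $\lambda$. Splitting off a compound Poisson part shows that $\Sigma+z\subset\Sigma$ for every $z\neq0$ in the support of $\Pi$. Hence $\Sigma+K\subset\Sigma$. If $\lambda$ is not carried by a closed half-circle, then $K=\R^2$ and we are done. This includes the case $\alpha=1$, where strict stability forces $\int u\,\lambda(\dd u)=0$.

There remains the case $\alpha>1$. Since $\lambda$ is not carried by a line, $v=\int u\,\lambda(\dd u)$ is interior to $K$. With positive probability, $Z$ has no jump larger than $\delta$ before time $1$. Conditionally on this event, $Z_1+\delta^{1-\alpha}v/(\alpha-1)$ is centred, and its variance tends to $0$ with $\delta$. So for small $\delta$, the set $\Sigma$ contains a point within distance $1$ of $-\delta^{1-\alpha}v/(\alpha-1)$. Adding $K$ and letting $\delta\to0$ gives $\Sigma=\R^2$.
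\end{proof}

\section{The winding process}\label{s4}

Let $X$ be as in Theorem \ref{attr}. Constants may now depend on $X_0$. For $j\in\mathcal{J}$, put
\[
W_j=\theta^{\eps_j}_{[1,\ee]}(X^j).
\]
For $m\ge1$, let $W_{j,m}$ be the same functional of the restarted process $(X^j_t-X^j_{\ee^{-m}},\,t\ge\ee^{-m})$. As an exception, in case $\infty$ we set $W_{j,m}=W_j$ when $m>j-j_0$. Outside this exception, $W_{j,m}$ is a function of the increments of $X$ over $[\ee^{j-m},\ee^{j+1}]$. In every case it is $\mathcal{F}_{\ee^{j+1}}$-measurable. It follows that $(W_{j,m},j\in\mathcal{J})$ is $m$-dependent.

Since $[1-\ee^{-m},\ee-\ee^{-m}]\subset[1/2,3]$, Lemma \ref{moments} bounds all these variables in $L^4$. We write $W^Z_j$ and $W^Z_{j,m}$, $j\in\mathbb{Z}$, for the corresponding variables built from $Z$ with zero cut-off. They are stationary in $j$.

\begin{lem}\label{forget}
Uniformly in $j\in\mathcal{J}$, we have $\|W_j-W_{j,m}\|_2\le C\ee^{-cm}$.
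\end{lem}

\begin{proof}
In case $\infty$ we may assume that $m\le j-j_0$. Set $\rho=C_1\ee^{-m/8}$. By \eqref{potter}, the constant $C_1$ can be chosen so that $\rho^2\ge\eps_j\vee2|X^j_0|$. We may also assume that $\rho\le1/3$, since otherwise $m$ is bounded. Let $y=X^j_{\ee^{-m}}$, and let $E$ be the event that $|y|>\rho^2$ or that $\Gamma_{[1,\ee]}(X^j)$ meets $D_{2\rho}$. By \eqref{pruitt} and Lemmas \ref{basic} and \ref{avoid},
\[
\Pp(E)\le C\ee^{-m}\rho^{-4}+C\rho^\kappa\le C\ee^{-cm}.
\]
Off $E$, both $W_j$ and $W_{j,m}$ are true winding numbers. Their difference is then the increment, between $X^j_1$ and $X^j_\ee$, of the function $x\mapsto\Arg(1-y/x)$. This function is continuous and $O(\rho)$ outside $D_{2\rho}$. On $E$, use H\"older's inequality and the $L^4$ bound.
\end{proof}

\begin{lem}\label{limit}
Fix $m\ge1$ and $l\ge0$. As $|j|\to\infty$ in $\mathcal{J}$,
\[
\E[W_j]\to0,\qquad \operatorname{Cov}(W_{j,m},W_{j+l,m})\to\operatorname{Cov}(W^Z_{0,m},W^Z_{l,m}).
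\]
\end{lem}

\begin{proof}
Suppose that the trace of a path $w$ is at distance $\delta>0$ from the origin, and that $\sup|w'-w|<\delta/2$. Then the trace of $w'$ avoids $D_{\delta/2}$, and the two winding numbers differ by the increment of $\Arg(w'/w)$. Winding numbers are also invariant under time changes. So $\theta_{[s,t]}$ is Skorokhod continuous at every path that is continuous at $s$ and $t$ and whose trace misses the origin, and nearby traces avoid a fixed disc.

By Lemma \ref{avoid}, this applies almost surely to $Z$ and to its restarted versions. Since $X^j\Rightarrow Z$ and $\eps_j\to0$, we get $W_j\Rightarrow W_0^Z$ and $(W_{j,m},W_{j+l,m})\Rightarrow(W^Z_{0,m},W^Z_{l,m})$. The $L^4$ bound gives convergence of the first two moments. Finally, $\E[W^Z_0]=0$ by Lemma \ref{chord}.
\end{proof}

Let $U_n$ be the sum of $W_j-\E[W_j]$ over the first $n$ elements of $\mathcal{J}$, listed in order of increasing $|j|$. Define $U_{n,m}$ in the same way from the $W_{j,m}$.

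\begin{prop}\label{fclt}
As $n\to\infty$, we have $(n^{-1/2}U_{\lfloor nt\rfloor},\,t\ge0)\Rightarrow\sigma B$.
\end{prop}

\begin{proof}
We have $W_j-W_{j,m}=\sum_{l\ge m}(W_{j,l+1}-W_{j,l})$ in $L^2$. For fixed $l$, the summands are independent as $j$ runs through a residue class modulo $l+2$. Doob's inequality on each class, together with Lemma \ref{forget}, gives
\begin{equation}\label{maximal}
\Big\|\max_{n'\le n}|U_{n'}-U_{n',m}|\Big\|_2\le C\sqrt n\sum_{l\ge m}(l+2)\ee^{-cl}=:\delta_m\sqrt n,
\end{equation}
where $\delta_m\to0$. Let $\sigma_m^2=\sum_{|l|\le m}\operatorname{Cov}(W^Z_{0,m},W^Z_{l,m})$. Applying \eqref{maximal} to $Z$ and using Lemma \ref{variance}, we see that $\sigma_m\to\sigma$. By the approximation theorem \cite[Theorem 3.2]{Bil}, it now suffices to prove that $(n^{-1/2}U_{\lfloor nt\rfloor,m},\,t\ge0)\Rightarrow\sigma_mB$ for each fixed $m$.

Cut $\mathcal{J}$ into blocks of length $L>m$, separated by gaps of length $m$. The centred block sums are independent and bounded in $L^4$. By Lemma \ref{limit}, their variances converge to a number $v_L=L\sigma_m^2+O(1)$, where the error is bounded in $L$. By the invariance principle for independent summands under Lindeberg's condition, the contribution of the blocks converges to $(v_L/(L+m))^{1/2}B$. The centred gap sums are also independent, so by Doob's inequality their maximal contribution up to index $n$ has $L^2$ norm at most $Cm(1+n/L)^{1/2}$. Incomplete blocks and gaps contribute $o(\sqrt n)$, by the $L^4$ bound. Let $n\to\infty$ and then $L\to\infty$.
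\end{proof}

\begin{proof}[Proof of Theorem \ref{attr}]
Define $\mu$ by \eqref{mu}. Lemmas \ref{moments} and \ref{limit} give $\mu(t)=o(|\log t|)$ and
\begin{equation}\label{lip}
|\mu(t)-\mu(s)|\le C(1+|\log(t/s)|).
\end{equation}
In case $\infty$, the trace eventually avoids $D_{a_{j_0}}$. So $\theta_t-\theta^{a_{j_0}}_{[1,t]}$ is eventually constant, and we may replace $\theta_t$ by $\theta^{a_{j_0}}_{[1,t]}$. The interval $[1,\ee^{j_0}]$ contributes a fixed finite amount. In both cases, Lemma \ref{moments} shows that the largest oscillation of the winding number within any one of the first $n$ intervals $[\ee^j,\ee^{j+1}]$, $j\in\mathcal{J}$, has $L^4$ norm $O(n^{1/4})$. The theorem for L\'evy processes now follows from Proposition \ref{fclt}.

Given a random walk $S$, let $X$ be the compound Poisson process that equals $S_n$ from the $n$-th arrival time $T_n$ of an independent unit rate Poisson process until the next arrival. Then $X$ is in case $\infty$, and the trace of $S$ up to time $n$ is that of $X$ up to time $T_n$. Almost surely, $\log(T_n/n)$ is bounded for $n\ge1$. The result therefore passes from $X$ to $S$, by \eqref{lip} and the continuity of $B$.
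\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Apply Theorem \ref{attr} with $a(t)=t^{1/\alpha}$. In case $0$, Lemma \ref{chord} gives $\mu=0$. In case $\infty$, the density of $X_u$ is at most $Cu^{-2/\alpha}$, so $\E[|X_u|^{-1}]\le Cu^{-1/\alpha}$. By \eqref{radial}, $|\mu(t)|\le C|x|\int_1^\infty u^{-1-1/\alpha}\dd u$, so $\mu$ is bounded.
\end{proof}

\section{Windings with drift}\label{s5}

\begin{proof}[Proof of Theorem \ref{centring} (i)]
By Lemma \ref{moments}, it is enough to show that $\sum_{j\in\mathcal{J}}|\E[W_j]|<\infty$. Take $|j|$ large. By \eqref{rate}, $|\Psi_j(k)|\le C|k|^{\alpha\wedge\delta}$ for $|k|\le1$. The truncation inequality for L\'evy measures then gives, for $R\ge1$,
\[
\nu_j(|z|>R)\le C\sup_{|k|\le1/R}\re\Psi_j(k)\le CR^{-(\alpha\wedge\delta)}.
\]
Since $h_j(1)$ is bounded, the constant $N$ of Lemma \ref{fourier} for $X^j$ is bounded in $j$.

Integrating \eqref{rate} along rays gives $|\Psi_j-\alpha\Phi_j|\le C\ee^{-\delta|j|}(1+|k|^2)$. Both $\Psi_j$ and $\Phi_j$ have non-negative real part, and $|X^j_0|\le C\ee^{-|j|/2}$. Hence, for $1\le u\le\ee$,
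\[
\big|\ee^{\ii k\cdot X^j_0-u\Psi_j(k)}-\ee^{-\alpha u\Phi_j(k)}\big|\le C\ee^{-\delta|j|}(1+|k|^2).
\]
On the other hand, $\int_0^{2\pi}\partial_\varphi\Phi_j\,\ee^{-\alpha u\Phi_j}\dd\varphi=0$ on each circle. Take $\eps=\ee^{-\delta|j|/10}\ge\eps_j$, and note that $|f(\eps k)|\le C\eps^{-5}(1+|k|)^{-5}$. Then \eqref{mean} and \eqref{L1} give
\[
\big|\E[\theta^\eps_{[1,\ee]}(X^j)]\big|\le C\ee^{-\delta|j|}\eps^{-5}=C\ee^{-\delta|j|/2}.
\]
Finally, $W_j=\theta^\eps_{[1,\ee]}(X^j)$ unless the trace meets $D_\eps$. By Lemmas \ref{avoid} and \ref{moments}, the two means differ by at most $C\eps^{\kappa/2}$. Both bounds are summable in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centring} (ii)]
We perturb the isotropic L\'evy measure along a logarithmic spiral. Let $c_\alpha|z|^{-2-\alpha}\dd z$ be the L\'evy measure of the process with exponent $|k|^\alpha$. Put
\[
\ell(r)=\big(\log(\ee+1/r)\big)^{-(1-\eta)/2},\qquad w(r)=\tfrac12\ell(r)r^{-\ii}.
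\]
Let $X$ have $b=0$, $Q=0$ and the symmetric L\'evy measure
\[
\nu(\dd z)=c_\alpha|z|^{-2-\alpha}\big(1+\re(w(|z|)\ee^{2\ii\Arg z})\big)\dd z.
\]
Write $k=\rho\ee^{\ii\varphi}$, and let $\mathsf{J}_2$ be the Bessel function of order $2$. Integration in polar coordinates gives
\[
\Psi(k)=\rho^\alpha\big(1+\re(P(\rho)\ee^{2\ii\varphi})\big),\qquad
\Phi(k)=\rho^\alpha\big(\alpha^{-1}+\re(\widetilde P(\rho)\ee^{2\ii\varphi})\big),
\]
where
\[
P(\rho)=2\pi c_\alpha\int_0^\infty w(r/\rho)\,\mathsf{J}_2(r)\,r^{-1-\alpha}\dd r,\qquad
\widetilde P(\rho)=\int_0^1s^{\alpha-1}P(s\rho)\,\dd s.
\]
Since $|w|\le1/2$, we have $\frac12\rho^\alpha\le\Psi(k)\le\frac32\rho^\alpha$, and hence $|P|\le1/2$. The function $\ell$ varies slowly at $0$ and satisfies $\ell(ry)\le(1+\log^+r)\ell(y)$. By dominated convergence, as $\rho\to\infty$,
\[
P(\rho)\sim p_0\,\rho^{\ii}\,\ell(1/\rho),\qquad \widetilde P(\rho)\sim\frac{P(\rho)}{\alpha+\ii},
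\]
where
\[
p_0=\pi c_\alpha\int_0^\infty\mathsf{J}_2(r)r^{-1-\alpha-\ii}\dd r=\pi c_\alpha2^{-1-\alpha-\ii}\,\frac{\Gamma(1-(\alpha+\ii)/2)}{\Gamma(2+(\alpha+\ii)/2)}\ne0.
\]
In particular $P(\rho)\to0$, so $X$ is in case $0$ with $a(t)=t^{1/\alpha}$ and an isotropic limit.

Integrate \eqref{mean} in time and let $\eps\to0$. Since $\partial_\varphi\Phi/\Psi$ is bounded and $\Psi$ is comparable to $\rho^\alpha$,
\[
\mu(t)=\frac1{2\pi}\int\frac{\partial_\varphi\Phi}{\Psi}\big(\ee^{-t\Psi}-\ee^{-\Psi}\big)\frac{\dd k}{|k|^2}
=O(1)+\int_1^{t^{-1/\alpha}}\Big(\frac1{2\pi}\int_0^{2\pi}\frac{\partial_\varphi\Phi}{\Psi}\,\dd\varphi\Big)\frac{\dd\rho}{\rho}.
\]
Expanding $1/\Psi$ in powers of $P$, we find that the inner average equals
\[
\operatorname{Im}\big(\widetilde P\,\overline P\big)+O(|\widetilde P||P|^2)\sim-\frac{|p_0|^2}{1+\alpha^2}(\log\rho)^{\eta-1},\qquad\rho\to\infty.
\]
Integration in $\rho$ gives the claim.
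\end{proof}

\begin{proof}[Proof of Theorem \ref{nonstrict}]
Suppose that $\alpha\ne1$. With $a(t)=t^{1/\alpha}$, the left-hand side of \eqref{rate} is $|\beta_0\cdot k|\,t^{1-1/\alpha}$. So Theorems \ref{attr} and \ref{centring} (i) apply at $0$ if $\alpha>1$, and at $\infty$ if $\alpha<1$. At the opposite end, $X_t/t\to\beta_0$ almost surely. For $\alpha>1$ this is the strong law of large numbers. For $\alpha<1$ it is the small-time law for processes of bounded variation \cite[Theorem 43.20]{Sato}. The trace is then eventually contained in any open cone around $\beta_0$, so the winding number converges. This proves (i) and (ii).

Now let $\alpha=1$, so that $d:=\int u\,\lambda(\dd u)\ne0$ and $b(R)=b+d\log R$. The argument leading to \eqref{gq} gives
\[
g_0(y)=(\log|y|)\,d\cdot A_0(y)+O(1/|y|),\qquad q_0(y)=O(1/|y|).
\]
Put $t=\ee^v$, where $v\ge0$ unless $X_0=0$. Then $X_t$ has the law of $tY$, where $Y=\xi+vd$ and $\xi=X_1-X_0+X_0/t$. Therefore
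\begin{equation}\label{cauchy}
t\,\E[(|g_0|+q_0)(X_t)]\le C\,\E\Big[\frac{1+|\log|Y||}{|Y|}+|v|\,\frac{|d\cdot Y^\perp|}{|Y|^2}\Big].
\end{equation}
We use three standard properties of stable laws of index $1$, all uniform in $v$. The variable $\xi$ has a bounded density; $\Pp(|\xi|>R)\le C/R$; and the density of $d\cdot\xi$ at $y$ is at most $C/(1+y^2)$. The first shows that \eqref{cauchy} is bounded for bounded $v$. Now let $|v|$ be large, and set $R_v=|v||d|/2$.

On $\{|Y|\ge R_v\}$, we have $|d\cdot Y^\perp|=|d\cdot\xi^\perp|\le|d|(|\xi|\wedge|Y|)$. The integrand in \eqref{cauchy} is thus at most $C(\log|v|+|\xi|\wedge|v|)/|v|$, which has expectation $O(|v|^{-1}\log|v|)$.

On $\{|Y|<R_v\}$, the integrand is at most $C(|v|+|\log|Y||)/|Y|$. The two density bounds give $\Pp(|Y|\le\rho)\le C\rho\,(\rho\wedge v^{-2})$ for $\rho\le R_v$. Summing over $\rho=2^{-l}R_v$, $l\ge0$, we bound the contribution of this event by
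\[
C\sum_\rho(|v|+|\log\rho|)(\rho\wedge v^{-2})\le C|v|^{-1}\log|v|.
\]

Integrating \eqref{cauchy} in $v$, we see that $\int\E[(|g_0|+q_0)(X_t)]\,\dd t=O(\log^2r)$ over $[1,\ee^r]$, and also over $[\ee^{-r},1]$ when $X_0=0$. By \eqref{marcus} and Doob's inequality, the supremum of $|\theta_{[s,t]}|$ over either interval has expectation $O(\log^2r)=o(\sqrt r)$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bel} C. B\'elisle (1989). Windings of random walks. {\it Ann. Probab.} {\bf 17}, 1377--1402.
\bibitem{BW} J. Bertoin and W. Werner (1996). Stable windings. {\it Ann. Probab.} {\bf 24}, 1269--1279.
\bibitem{Bil} P. Billingsley (1999). {\it Convergence of Probability Measures}, 2nd ed. Wiley.
\bibitem{Dav} Y. Davydov (2015). On convex hull and winding number of self similar processes. arXiv:1510.08244.
\bibitem{DV} R. A. Doney and S. Vakeroudis (2013). Windings of planar stable processes. {\it S\'eminaire de Probabilit\'es XLV}. Springer. arXiv:1203.3739.
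\bibitem{Ess} C.-G. Esseen (1968). On the concentration function of a sum of independent random variables. {\it Z. Wahrsch. Verw. Gebiete} {\bf 9}, 290--308.
\bibitem{JS} J. Jacod and A. N. Shiryaev (2003). {\it Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\bibitem{KV} A. E. Kyprianou and S. M. Vakeroudis (2018). Stable windings at the origin. {\it Stochastic Process. Appl.} {\bf 128}, 4309--4325. Numbering as in arXiv:1605.06872.
\bibitem{LLP} E. Lenglart, D. L\'epingle and M. Pratelli (1980). Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales. {\it S\'eminaire de Probabilit\'es XIV}. Springer.
\bibitem{Mar} S. I. Marcus (1981). Modeling and approximation of stochastic differential equations driven by semimartingales. {\it Stochastics} {\bf 4}, 223--245.
\bibitem{PY} J. Pitman and M. Yor (1986). Asymptotic laws of planar Brownian motion. {\it Ann. Probab.} {\bf 14}, 733--779.
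\bibitem{PS} C. Profeta and T. Simon (2015). Windings of the stable Kolmogorov process. {\it ALEA} {\bf 12}. arXiv:1407.1597.
\bibitem{Pru} W. E. Pruitt (1981). The growth of random walks and L\'evy processes. {\it Ann. Probab.} {\bf 9}, 948--956.
\bibitem{Sato} K. Sato (1999). {\it L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\bibitem{Shi} Z. Shi (1998). Windings of Brownian motion and random walks in the plane. {\it Ann. Probab.} {\bf 26}, 112--131.
\bibitem{Spi} F. Spitzer (1958). Some theorems concerning 2-dimensional Brownian motion. {\it Trans. Amer. Math. Soc.} {\bf 87}, 187--197.
\bibitem{Wu} W. B. Wu (2005). Nonlinear system theory: another look at dependence. {\it Proc. Natl. Acad. Sci. USA} {\bf 102}, 14150--14154.
\end{thebibliography}

\end{document}
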